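\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Min}{Min}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf On enumerating $(2+2)$-free posets\\[2mm]
by deleting one element}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Kitaev and Remmel conjectured a formula for the
generating function of unlabeled $(2+2)$-free posets by size and number of
minimal elements. The formula has since been proved using matrices and
inversion tables. We give a short proof on the posets themselves, by
deleting a single minimal element.

\section{Introduction}

A finite poset is called {\em $(2+2)$-free} if no four of its elements
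induce a disjoint union of two $2$-element chains. For an element $a$,
write $U(a)=\{b: a<b\}$ for its (strict) {\em up-set}. It is well known
\cite{Bogart,Fishburn} that
\begin{equation}\label{nested}
\text{a poset is $(2+2)$-free if and only if its up-sets are nested.}
\end{equation}
Indeed, if $a<b$ and $c<d$ induce $2+2$, then $b\in U(a)\setminus U(c)$ and
$d\in U(c)\setminus U(a)$. Conversely, four elements satisfying these two
conditions induce $2+2$, since any equality or comparability between
$\{a,b\}$ and $\{c,d\}$ would force $a<d$ or $c<b$.

Let $p_{n,k}$ count the unlabeled $(2+2)$-free posets having $n$ elements,
exactly $k$ of them minimal. The empty poset gives $p_{0,0}=1$. Put
$P(t,z)=\sum_{n,k\geq 0}p_{n,k}z^kt^n$. Bousquet-M\'elou et al.\
\cite{BCDK} determined $P(t,1)$ by means of ascent sequences and the kernel
method. Refining their work, Kitaev and Remmel \cite{KR} obtained
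\begin{equation}\label{KRformula}
P(t,z)=1+\sum_{n\geq 0}\frac{zt}{(1-zt)^{n+1}}
\prod_{i=1}^{n}\bigl(1-(1-t)^i\bigr),
\end{equation}
and conjectured the following statement, in which an empty product
equals $1$.

\begin{theorem}\label{main}
We have
\begin{equation}\label{identity}
P(t,z)=\sum_{n\geq 0}\prod_{i=1}^{n}\bigl(1-(1-t)^{i-1}(1-zt)\bigr).
\end{equation}
\end{theorem}

The series in (\ref{identity}) had already appeared in Zagier's study of
chord diagrams \cite{Zagier}. Yan \cite{Yan} and Levande \cite{Levande}
proved the conjecture by sign-reversing involutions, relying on ascent
sequences for the link with posets. Jel\'{\i}nek \cite{Jelinek} encoded the
posets as triangular matrices with no zero row or column. He counted the
$(0,1)$-matrices of this kind by splitting the last column and subtracting
the invalid outcomes, a construction going back to Haxell, McDonald and
Thomason \cite{HMT}, and then passed to general matrices by substitution.
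Recently, Claesson \cite{Claesson} obtained $P(t,1)$ from an identity of
species, proved by inclusion-exclusion over the columns of such matrices.
His sieve also yields (\ref{identity}) if the last column is given its own
weight.

The aim of this paper is a proof of Theorem \ref{main} that needs no
encoding of the posets, no signed enumeration, and no earlier result other
than (\ref{nested}). Let $\Min(Q)$ denote the set of minimal elements of a
poset $Q$, and define
\[
F(x)=\sum_{Q}x^{|\Min(Q)|}\,t^{|Q|-|\Min(Q)|}\in\mathbb{Z}[[x,t]],
\]
where $Q$ runs over all unlabeled $(2+2)$-free posets. Thus
$P(t,z)=F(zt)$. We shall show directly that
\begin{equation}\label{functional}
F(x)=1+x\,F\bigl(1-(1-x)(1-t)\bigr),
\end{equation}
from which (\ref{identity}) follows by iteration.

The closest earlier argument is Jel\'{\i}nek's. Up to duality and a change
of variables, (\ref{functional}) is a specialization of the functional
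equation that he derives for $(0,1)$-matrices and solves by iteration
\cite[Section 2]{Jelinek}. What we add is a derivation from the deletion of
one element. Other recursive constructions of $(2+2)$-free posets appear in
\cite{BCDK,ElZahar,Khamis}, and the device of merging indistinguishable
elements, which we apply to minimal elements only, is standard
\cite{DKRS,Jelinek}.

Section 2 describes the deletion, which is a bijection onto posets with
some minimal elements marked. Section 3 counts these marked posets and
completes the proof.

\section{A bijection with marked posets}

A {\em marked poset} is a pair $(Q,S)$, where $Q$ is a $(2+2)$-free poset,
possibly empty, and $S\subseteq\Min(Q)$. Two marked posets are identified
if some isomorphism between the posets carries one marked set onto the
other. The {\em weight} of $(Q,S)$ is $x^{|S|}t^{|Q|-|S|}$, and $G$ denotes
the total weight of all marked posets.

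\begin{theorem}\label{bijection}
For $n,k\geq 1$, the unlabeled $(2+2)$-free posets with $n$ elements and
$k$ minimal elements are in bijection with the marked posets $(Q,S)$ such
that $|Q|=n-1$ and $|S|=k-1$. Consequently,
\[
F(x)=1+xG.
\]
\end{theorem}

\begin{proof}
Let $P$ be a nonempty $(2+2)$-free poset. Call $v\in P$ a {\em root} if
$U(v)=P\setminus\Min(P)$. Since $P\setminus\Min(P)$ is the union of all the
up-sets, and these are nested, a root exists. A root is minimal, because
$v\notin U(v)$. Two roots therefore have the same elements above them and
none below them, so exchanging them is an automorphism of $P$. Hence the
marked poset
\[
\Phi(P)=\bigl(P\setminus\{v\},\ \Min(P)\setminus\{v\}\bigr)
\]
does not depend on the choice of the root $v$.

Conversely, given $(Q,S)$, adjoin a new minimal element $v$ with
$U(v)=Q\setminus S$. As $S\subseteq\Min(Q)$, the set $U(v)$ contains every
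up-set of $Q$. So the extended relation is transitive and its up-sets are
still nested, that is, we obtain a $(2+2)$-free poset. Its minimal elements
are $v$ and the elements of $S$, so $v$ is a root. This construction is
inverse to $\Phi$.

In the formula for $F(x)$, the term $1$ accounts for the empty poset and
the factor $x$ for the deleted root.
\end{proof}

\begin{example}
There are five marked posets on two elements $a,b$. Adjoining a root $v$
gives the five $(2+2)$-free posets on three elements.
\[
\begin{array}{c|c|c|c}
Q & S & \text{relations after adjoining } v & \text{term of } F(x)\\ \hline
\text{antichain} & \{a,b\}   & \text{none}  & x^3\\
\text{antichain} & \{a\}     & v<b          & x^2t\\
\text{antichain} & \emptyset & v<a,\ v<b    & xt^2\\
a<b              & \{a\}     & v<b,\ a<b    & x^2t\\
a<b              & \emptyset & v<a<b        & xt^2
\end{array}
\]
\end{example}

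\section{Proof of Theorem \ref{main}}

It remains to express $G$ in terms of $F$. Call a $(2+2)$-free poset
{\em reduced} if its minimal elements have pairwise distinct up-sets.

\begin{lemma}\label{marked}
We have $G=F\bigl(1-(1-x)(1-t)\bigr)$.
\end{lemma}

\begin{proof}
Divide the minimal elements of a $(2+2)$-free poset $Q$ into classes
according to their up-sets. By (\ref{nested}) these classes have a
canonical order $M_1,\ldots,M_r$, that of increasing up-sets, and every
isomorphism respects this order. Keeping one element from each class and
deleting the others leaves a reduced poset $R$ with $r$ minimal elements.
We recover $Q$ by replacing the $i$-th minimal element of $R$ with $|M_i|$
incomparable copies. Any positive numbers of copies are allowed, since
copying creates no new up-set.

Thus an unlabeled poset $Q$ amounts to an unlabeled reduced poset $R$
together with a sequence of $r$ positive integers $|M_i|$. The elements of
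a class are interchangeable, so a marked poset $(Q,S)$ likewise amounts to
$R$ together with a sequence of $r$ pairs
$(|M_i\cap S|,\,|M_i\setminus S|)$ of nonnegative integers, none equal to
$(0,0)$. Each class therefore contributes
\[
\sum_{m\geq 1}x^m=\frac{1}{1-x}-1 \ \text{ to } F(x),
\qquad
\sum_{(a,b)\neq(0,0)}x^at^b=\frac{1}{(1-x)(1-t)}-1 \ \text{ to } G.
\]
Summing over unlabeled reduced posets $R$, with $r=|\Min(R)|$, we get
\[
F(x)=\sum_R t^{|R|-r}\Bigl(\frac{1}{1-x}-1\Bigr)^{r},
\qquad
G=\sum_R t^{|R|-r}\Bigl(\frac{1}{(1-x)(1-t)}-1\Bigr)^{r}.
\]
Replacing $x$ with $1-(1-x)(1-t)$ turns the first sum into the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{bijection} and Lemma \ref{marked} give (\ref{functional}).
For $i\geq 1$ put $x_i=1-(1-t)^{i-1}(1-x)$. Each $x_i$ has zero constant
term, so it may be substituted for $x$ in (\ref{functional}), giving
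$F(x_i)=1+x_iF(x_{i+1})$. Since $x_1=x$, it follows that
\[
F(x)=\sum_{n=0}^{N-1}x_1x_2\cdots x_n+x_1x_2\cdots x_N\,F(x_{N+1})
\]
for every $N\geq 1$. All monomials in the last term have total degree at
least $N$. Letting $N\to\infty$, we obtain
$F(x)=\sum_{n\geq 0}x_1x_2\cdots x_n$, and setting $x=zt$ gives
(\ref{identity}).
\end{proof}

\begin{remark}
Formula (\ref{KRformula}) was not used above, and it too follows from
(\ref{functional}). Let $c_n=\prod_{i=1}^{n}(1-(1-t)^i)$, which is
divisible by $t^n$, and let $K(x)=1+x\sum_{n\geq 0}c_n(1-x)^{-n-1}$. Put
$u=(1-x)(1-t)$. Since $c_0=1$ and $c_n-c_{n+1}=(1-t)^{n+1}c_n$, we have
\[
K(1-u)=1+(1-u)\sum_{n\geq 0}\frac{c_n}{u^{n+1}}
=\sum_{n\geq 0}\frac{c_n-c_{n+1}}{u^{n+1}}
=\sum_{n\geq 0}\frac{c_n}{(1-x)^{n+1}}.
\]
Hence $K(x)=1+xK(1-u)$, so $K$ satisfies (\ref{functional}). The iteration
above shows that this equation has only one solution in
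$\mathbb{Z}[[x,t]]$. Therefore $K=F$, and $x=zt$ gives (\ref{KRformula}).
\end{remark}

\end{document}
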